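# Square-Root Law for Charge Transport in the Dilute Two-Dimensional Coulomb Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The steady current of a neutral lattice Coulomb gas, driven by a field $E$, is bounded from both sides without any kinetic assumption. In the infinite system at fixed $E$, I prove that it scales as the square root of the pair fugacity $y$ when $y\to0$, up to logarithms. For an explicit range of system sizes $L$ the field dependence is determined as well: $j\approx E\min\{yE^\beta L^2,\,y^{1/2}E^{\beta/2}\}$. In this range the law of Ambegaokar, Halperin, Nelson and Siggia is thus a theorem of the many-body dynamics. The rival "partner transfer" law $yE^{\beta-1}$ appears as the value at $L\approx1/E$.

---

Vortices in superconducting films, superfluid films and Josephson junction arrays interact logarithmically, and so form a two-dimensional Coulomb gas (CG) [1]. An imposed supercurrent acts on them as an electric field $E$, and their current density $j$ is the measured voltage. Ions in a thin slit are another realization [2]. I use CG terms throughout.

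Below the Berezinskii-Kosterlitz-Thouless transition [3] the charges are paired, and a steady current requires the field to break pairs. At inverse temperature $\beta$ and pair fugacity $y$, the estimated rate per area is $\Gamma:=yE^\beta$. Ambegaokar *et al.* (AHNS) [4] balanced it against a recombination rate $\propto n_{\rm f}^2$, where $n_{\rm f}$ is the density of free charges, much as Onsager [5] had done for electrolytes. The result is

$$j\propto En_{\rm f}\propto y^{1/2}E^{\beta/2+1}.\tag{1}$$

Minnhagen *et al.* [6] found the exponent $\beta-1$ instead. Bormann [7] attributed it to partner transfer between pairs at intermediate density, which gives

$$j\propto yE^{\beta-1}.\tag{2}$$

He expected (1) to return at low density, and proposed the $y$ dependence as a test.

Later work stressed the system size. Chen, Tang and Tong [8] identified three size regimes under periodic boundary conditions. Andersson and Lidmar [9] combined a rate equation with the renormalization group, obtaining $j\propto yE^{\beta+1}L^2$ for intermediate $L$ and (1) for large $L$. Such rate equations *assume* that free charges are essentially uncorrelated and that their long-range forces on each other can be dropped. Simulations support Onsager's theory [10], but I know of no proof of (1) for an interacting system.

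In this letter I prove two-sided bounds on $j$ with *all Coulomb forces retained*. They establish the factor $y^{1/2}$ of (1) in the infinite system. For a range of finite systems they establish both exponents of (1), together with the crossover predicted in Refs. [8,9]. Both results concern small $y$. The limit $E\to0$ at fixed $y$ is not settled here.

Consider charges $q_i=\pm1$ at sites $x_i$ of a periodic $L\times L$ lattice, $L\ge3$, with $\sum_iq_i=0$. Let $n(x)$ and $q(x)$ be the particle number and charge at $x$. Let $N$ be the total particle number and $n=\langle N\rangle/L^2$. The energy is

$$H=-\sum_{i<j}q_iq_jV(x_i-x_j),\qquad \Delta V=2\pi(1_{x=0}-L^{-2}),\qquad V(0)=0.$$

Put $k(x)=1/(1+|x|)$. I use the standard estimates that $V=\ln(1+|x|)+O(1)$ and that its $m$-th differences are $O(k^m)$ for $m=1,2,3$, uniformly in $L$.

Particle $i$ hops along each of the four unit vectors $b$ at the rate

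$$B(u)=\frac{u}{e^u-1},\qquad u=\beta\,(H'-H-q_iEb_1),\tag{3}$$

where $H'$ is the energy after the hop and $0<E\le1$. This is the Scharfetter-Gummel discretization [11] of the Langevin dynamics used in Ref. [7]. Neutral pairs are born on each site at rate $y$, and two opposite charges on one site annihilate at rate 1. At $E=0$ these rules obey detailed balance with the grand canonical CG. The current $j$ is the stationary charge displacement along the field, per site and unit time.

With $\Lambda=\ln(1/y)$, the results are as follows.

**(A)** *Fix $\beta>0$ and $E$. For all sufficiently small $y$ and every $L\ge y^{-1/2}$,*

$$c\,y^{1/2}\Lambda^{-5/2}\le j\le C\,y^{1/2}\Lambda^{1/2}.\tag{4}$$

*The upper bound holds for all $L$ and all $y\le1/2$, with $C$ independent of $E$.*

**(B)** *Fix $\beta>2$. For $y\le y_0(\beta)$ and $\Lambda^7/E\le L\le\Lambda^{-7}(E^\beta/y)^{1/2}$,*

$$c\,\Lambda^{-4}\le\frac{j}{E\min\{\Gamma L^2,\ \Gamma^{1/2}\}}\le C\,\Lambda^{2}.\tag{5}$$

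The positive constants $c,C$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on $\beta$. The exception is the lower bound in (4) and its proof, where they also depend on $E$.

The rate equation contains two claims that must be proved. Free charges cannot avoid each other, which I show by an entropy balance. They also cannot find each other too quickly, which I show by following a tagged pair. Both arguments work because the Coulomb force has no divergence between the charges.

Let me first collect the exact relations. The rates satisfy

$$B(-u)-B(u)=u,\qquad B(u)+B(-u)\ge2,\qquad |B'|\le1,\qquad|(\ln B)'|\le1.\tag{6}$$

For $D(a,a')=a\ln(a/a')-a+a'$, differentiation in $h$ then gives

$$D\big(B(u),B(u+h)\big)\le h^2/2.\tag{7}$$

Let $N_{+-}$ and $N_=$ count the unlike and like pairs of particles that share a site. Gauss's law reads

$$\sum_bu_{ib}=-2\pi\beta\,[q_iq(x_i)-1+L^{-2}],\qquad\text{so}\qquad\sum_{i,b}u_{ib}\le4\pi\beta\,(N_{+-}-N_=).\tag{8}$$

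The stationary state exists by the following estimate. Write $\mathcal L$ for the generator and $u_-=\max(-u,0)$. We have $\mathcal LH\le CN-c\sum u_-^2$ and $\mathcal LN=2yL^2-2N_{+-}$. Also $\sum u_-^2\ge c\sum_xq(x)^2-CN$ by (8), and $\sum_xq(x)^2+4N_{+-}\ge N^2/L^2$. Hence $W=1+H+N$ obeys

$$\mathcal LW\le CL^2-c\Big(\sum u_-^2+N^2/L^2\Big).$$

Since $1\le W\lesssim1+N^2\ln L$ and the jumps of $W$ are $O(W^{1/2})$, Foster's criterion [12] applies to each power of $W$. It gives a unique, translation invariant stationary state with $\langle N^m\rangle\le L^{C_m}$. Every state is reached from the empty one in polynomially many hops and births, with hop rates at least $e^{-CN}$. The logarithm of its probability therefore grows at most polynomially in $N$, and all sums below converge.

Stationarity of $N$ and $H$ gives $\langle N_{+-}\rangle=yL^2$ and $\beta EjL^2=-\langle\sum uB(u)\rangle$. As $u-uB(u)\ge u_-^2/2$, Eq. (8) yields

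$$\beta Ej\ge S/2-4\pi\beta y,\qquad S:=L^{-2}\Big\langle\sum_{i,b}u_-^2\Big\rangle.\tag{9}$$

We now turn to the *entropy balance*, a tool familiar from hydrodynamic limits and from the viscous point vortex model [13]. I apply it to a neutral subset of the particles, which may be all of them. Write the stationary law of the subset's occupation numbers $\zeta$ as $f\nu$, with Poisson weights

$$\nu(\zeta)=y^{N/2}\Big/\prod_xn_+(x)!\,n_-(x)!.$$

In this paragraph $N$, $N_{+-}$, $N_=$ and $u$ refer to the subset alone. Its true hop rates are $B(u+h)$, where $h$ is due to the remaining particles. A prime denotes the value after a transition.

The mean of $\ln f$ is constant in time. Let $\mathcal X$ be the sum of flux times $\ln(f'/f)$ over all transitions of $\zeta$ other than hops. For a hop, let $\bar B$ be the mean rate given $\zeta$. Maximizing over $t$ shows that

$$\bar B\ln t\le2B(u)(\sqrt t-1)+2D(\bar B,B(u)).$$

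Set $t=f'/f$, and use (7) and the convexity of $D$ in its first argument. This gives

$$0\le2\sum_{\zeta,i,b}\nu B(u)\big(\sqrt{ff'}-f\big)+\Big\langle\sum h^2\Big\rangle+\mathcal X.$$

The first term equals $\sum\nu B(u)[(f'-f)-(\sqrt{f'}-\sqrt f)^2]$. Reversing each hop and using (6) bounds it by $\langle\sum u\rangle-\mathcal K$, where $\mathcal K=\sum\nu(\sqrt{f'}-\sqrt f)^2$. With (8),

$$\mathcal W:=\mathcal K+\langle N_=+N_{+-}\rangle\lesssim\langle N_{+-}\rangle+\Big\langle\sum h^2\Big\rangle+\max(\mathcal X,0).\tag{10}$$

The field $E$ has dropped out.

Now $\mathcal W$ is the energy of lattice bosons with wave function $\sqrt f$ and unit on-site repulsion. A crude form of the cell method for the planar Bose gas [14] gives

$$\big\langle\text{number of pairs within distance }R\big\rangle\lesssim\mathcal W\,R^2\ln(2R),\qquad1\le R\le L.\tag{11}$$

To prove this, cut the lattice into cells with sides of order $R$ and drop the bonds between cells. The resistance between two sites of a cell is $O(\ln2R)$. Hence, for any function $\psi$ and any site $x_0$,

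$$\sum\psi^2\lesssim R^2\ln(2R)\Big[\psi(x_0)^2+\sum(\nabla\psi)^2\Big].$$

Take $x_0$ to be the position of a second particle, and group the particles in twos. It follows that $m$ particles in a cell have energy $\gtrsim(m-1)/(R^2\ln2R)$.

For large $m$, subdivide into at most $m/2$ cells of side of order $R/\sqrt m$. This improves the bound to $m(m-1)/(R^2\ln2R)$. If $m$ is too large to subdivide, the repulsion alone gives as much. Averaging over translations of the cells proves (11).

For the whole gas $h=0$, and $\mathcal X\le0$ because births and annihilations obey detailed balance with $\nu$. Thus $\mathcal W\lesssim yL^2$. The number $m$ of particles in a square of side $R=\min\{L,\lceil y^{-1/4}\rceil\}$ then obeys $\langle m(m-1)\rangle\lesssim y\Lambda R^4$. If $R=L$, neutrality gives $m^2\le2m(m-1)$. In either case $n\lesssim n_0:=(y\Lambda)^{1/2}$.

Since $B\le1+u_-$, the hop rate per site, and hence $j$, is $O(n+\sqrt{nS})$. Together with (9),

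$$n,\ \langle n(x)^2\rangle,\ S,\ j\ \lesssim\ n_0.\tag{12}$$

This includes the upper bound in (A).

For the lower bounds I follow a *tagged pair* with positions $x_\pm$ and separation $r=x_+-x_-$. Births are independent of the configuration, so a newborn pair finds the other particles, its *background*, in the stationary state.

I compare the true evolution with a *trial* evolution, which has different rates and may be abandoned. Its *cost* is the time integral of $D(\text{trial rate},\text{true rate})$, summed over all transitions. The standard change-of-measure argument gives the following rule.

*If a trial achieves an event with probability at least $c_1$, at cost at most $C_1$ and without being abandoned, then the true evolution achieves it with probability at least $e^{-(C_1+1)/c_1}$.*

Indeed, switch to the true rates once the cost reaches $C_1$ or the trial is abandoned. The resulting law $Q$ has relative entropy at most $C_1$ with respect to the true law $P$. Hence $Q(A)\ln[1/P(A)]\le C_1+\ln2$ for every event $A$.

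In all my trials the background ignores the tagged pair, and so stays stationary. The tagged particles do not annihilate. I call them *passive* if each hops under $E$ and the background only, and the trial is abandoned at rate $2\pi\beta n(x_\pm)$.

By (6) and Gauss's law, the passive rates into a site exceed those out of it by $\mp2\pi\beta q(x)$. Abandonment compensates for this. So *for every background history, the passive transition kernel has both row and column sums at most 1*. In particular, a passive particle that starts uniformly keeps a density at most $L^{-2}$.

By (7), the passive cost per unit time is at most a constant times

$$k(r)^2+\sum_\pm\sum_jk(x_\pm-x_j)^2.\tag{13}$$

When $|r|\le R$, neutrality of the pair lets us replace $k^2$ in the double sum by $\kappa=\min\{k^2,R^2k^4\}$.

Displacements will be controlled by Doob's inequality together with

$$\sup_t\frac{|Y(t)|}{w+vt}\le2\sup_t\Big|\int_0^t\frac{dY(s)}{w+vs}\Big|.\tag{14}$$

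This holds for $Y(0)=0$ and $v,w>0$, by integration by parts.

We can now complete (A). The difficulty is that distant charges may create large fields. I show that the field changes slowly along the path of the pair, whatever its size.

Let $F(x)$ be $\beta$ times the force of $E$ and the background on a positive charge, across the two forward bonds at $x$. Then $\langle F\rangle=(\beta E,0)$. Let $a(x)$ be the total background hop rate at $x$. Take $R=y^{-1/2}/4$ and define

$$g=|\nabla F|+|\mathcal LF|+k^4*a+\kappa*n.$$

The first term bounds the change of $F$ when a tagged particle hops. The second and third bound its drift and variance rate under background hops. The fourth bounds the double sum in (13) and the abandonment rate. A passive particle has drift $\pm F+O(g)$ and total hop rate $O(1+|F|+g)$.

By (12) and Hölder's inequality, $n(x)$ and $a(x)$ have means $O(n_0)$ and bounded $L^{4/3}$ norms. By interpolation, their $L^p$ norms are $O(n_0)$ for $p=1+1/\Lambda$. I use two classical inequalities [15]:

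- Convolution with a second difference of $V$ has $\ell^p$ norm $O(1/(p-1))$, uniformly in $L$ (Calderón-Zygmund).
- For a semigroup that contracts both $L^1$ and $L^\infty$, taking the supremum of the time averages increases the $L^p$ norm by a factor $O(1/(p-1))$ at most (Dunford-Schwartz).

The first applies to $\nabla F$ and $\mathcal LF$, which are such convolutions of the charge and of the mean bond currents. Since $\sum\kappa\lesssim\Lambda$, it gives $\|g\|_p\lesssim\Lambda n_0$.

The second applies to a passive particle together with its background. For a given initial state, let $M$ be the supremum over $t$ of the expectation of $t^{-1}\int_0^tg$ along the passive path, summed over both signs. Then

$$\langle M\rangle\lesssim\Lambda^2n_0.\tag{15}$$

Consider a pair born where the force $F_0$ has $|F_0|\ge\beta E/2$. Run the passive trial for the time

$$T=\frac{\varepsilon}{M+|F_0|/R},$$

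with $\varepsilon$ a small constant. Then $\int_0^Tg$ has mean at most $\varepsilon$.

Stop if $|F-F_0|$ exceeds $|F_0|/10$ on either path. Up to that time, the changes of $F$ from the particle's own hops, each truncated at $|F_0|$, have mean sum $O(\varepsilon|F_0|)$. The background contributes drift and variance $O(\varepsilon)$. So stopping or abandonment has probability $O(\varepsilon)$.

Before stopping, the drift of $r$ is within $|F_0|/5+O(g)$ of $2F_0$, and its variance rate is $O(|F_0|+g)$. Apply (14) with a large constant $w$. With probability at least $1/2$ the trial runs to time $T$, with $\int_0^Tg\le1$ and

$$|r(t)-2F_0t|\le w+|F_0|t\qquad\text{for all }t\le T.$$

On this event $|r|\le R\le L/4$ and $\int k(r)^2dt\lesssim1$, so the cost is bounded. Moreover, one of the true hops of the positive particle has $-u\ge|F|/\sqrt2-g-Ck(r)$. Hence

$$\int_0^T\sum_bu_-^2\,dt\ge c|F_0|^2T-C|F_0|.$$

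By the change-of-measure rule, the true particle survives and obeys this inequality with probability bounded below.

Let $\langle\cdot\rangle'$ denote the average restricted to $|F|\ge\beta E/2$, and let $\mu=\langle|F|\rangle'$. Then $\mu\ge\beta E/2$, because $\langle F_1\rangle=\beta E$. Summing over births gives $S\gtrsim y\big(\langle|F|^2T\rangle'-C\mu\big)$. By Cauchy-Schwarz and (15),

$$\langle|F|^2T\rangle'\ge\frac{\mu^2}{\langle1/T\rangle'}\gtrsim\frac{\mu^2}{\Lambda^2n_0+\mu/R}\gtrsim\frac{\mu}{\Lambda^2n_0}.$$

For small $y$ this gives $S\gtrsim y^{1/2}\Lambda^{-5/2}\gg y$. Equation (9) now proves (A).

For (B) we must separate the rare pairs that dissociate from those that do not. Consider first an *isolated pair*. Let $\ell=\lceil1/E\rceil$, and let $\mathcal R$ be the rectangle $-A\ell<r_1<\ell$, $|r_2|<A\ell$.

The separation performs a reversible walk with weights $e^{-\beta(V(r)-Er_1)}$, killed at unit rate at $r=0$. In $\mathcal R$ this is a resistor network with conductances of order $k(r)^\beta e^{\beta Er_1}$. A set at effective conductance $\mathcal C$ from the origin is reached before killing with probability $\mathcal C/(1+\mathcal C)$ [16].

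For the boundary of $\mathcal R$, a potential rising linearly between $|r|=\ell/2$ and $\ell$ shows $\mathcal C\lesssim E^\beta$. A unit flow spread over the wedge $|r_2|\le r_1$ shows $\mathcal C\gtrsim E^\beta$, with a constant independent of $A$. Next make the side $r_1=\ell$ reflecting and place the ramp between $A\ell/2$ and $A\ell$. This shows that the other three sides are reached with probability $O(A^{-\beta}E^\beta)$.

Fix $A$ large. Then the pair leaves $\mathcal R$ with probability $O(E^\beta)$, and leaves through $r_1=\ell$ with probability $\gtrsim E^\beta$. By reversibility, the mean time spent at $r$ is at most the weight of $r$. For $\beta>2$, the mean time to exit or annihilation is therefore $O(1)$.

Now couple a newborn pair and its background to an isolated pair and an independent stationary background. Since $|B'|\le1$, the rates differ in total by $O(X)$, where

$$X=\sum_\pm\sum_jk(x_\pm-x_j).$$

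In the decoupled system $X$ has mean $O(nL)$ at all times. *The two evolutions therefore agree until exit or annihilation, except with probability $O(nL)$.*

I next label the particles, without changing their dynamics. A newborn pair is *bound*, unless another bound pair is present, in which case it is released at once. A bound pair is released in three ways:

- its separation leaves $\mathcal R$;
- one member annihilates with a third particle, which releases the other;
- an auxiliary clock of rate $E^\beta+X$ rings.

Released particles are *free* and form a neutral subset. Let $n_{\rm f}$ and $n_{\rm b}$ be the free and bound densities, and let $\gamma$ be the release rate per site. The clock and the coupling give

$$n_{\rm b}\le2\gamma E^{-\beta},\qquad\langle X1_{\rm bound}\rangle\le\gamma L^2,\qquad\gamma\lesssim\Gamma+ynL+yn_{\rm b}L^2.\tag{16}$$

Apply (10) to the free particles. They cannot annihilate each other faster than they are released, so their $\langle N_{+-}\rangle$ is at most $\gamma L^2$. There is at most one bound pair, so $\sum h^2\lesssim X1_{\rm bound}$.

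The transitions in $\mathcal X$ have total flux $O(\gamma L^2)$. Their rates are $O((1+N)^2)$, they satisfy $\nu/\nu'\lesssim(1+N)^2/y$, and $O(L^4)$ of them lead into each state. The moment bounds therefore make the sum of flux times $f'/f$ at most $L^C/y$. Using $\ln t\le\ln t_*+t/t_*$ with $t_*=L^C/(y\Gamma)$ gives $\mathcal X\lesssim\Lambda(\gamma+\Gamma)L^2$. Thus

$$\mathcal W\lesssim\Lambda(\gamma+\Gamma)L^2.$$

By neutrality the number $N_{\rm f}$ of free particles is never 1. So (11) with $R=L$ gives $\langle N_{\rm f}^2\rangle\lesssim\Lambda^2(\gamma+\Gamma)L^4$.

Insert this into (16), using $yL\le\Lambda^{-7}\Gamma^{1/2}$ and $yL^2\le\Lambda^{-14}E^\beta$. We obtain

$$\gamma\lesssim\Gamma+\Lambda^{-6}\sqrt{\Gamma(\gamma+\Gamma)}+\Lambda^{-14}\gamma,$$

so that $\gamma\lesssim\Gamma$. Since $N_{\rm f}\le N_{\rm f}^2$, it follows that

$$n_{\rm f}\lesssim\Lambda^2\min\{\Gamma L^2,\Gamma^{1/2}\},\qquad n\lesssim\Lambda\Gamma^{1/2},\qquad\langle N^2\rangle\lesssim\Lambda^2\Gamma L^4+yL^2.\tag{17}$$

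The same estimates fix the current. While bound, a pair transports a net charge displacement $O(\ell)$ if it is released, and none otherwise. A free particle $i$ contributes $\beta E+O(\sum_{j\ne i}k(x_i-x_j))$ per unit time. Summing (11) over dyadic $R$ and using (16) gives

$$j=\beta En_{\rm f}+O(\Lambda^2\Gamma L).\tag{18}$$

It remains to show that, with probability $\gtrsim E^\beta$, a newborn pair leaves $\mathcal R$ and then survives for the time

$$\tau=\Lambda^{-4}\min\{L^2,\Gamma^{-1/2}\}.$$

By (17), the coupling error $O(nL)$ is $O(\Lambda^{-6}E^\beta)$. We may therefore start from a uniformly placed pair with $r_1=\ell$ in an independent stationary background. We need a trial of bounded cost that succeeds with probability bounded below. Since the pair can wind around the lattice many times, its two members must be kept from meeting again. I use two stages.

In the *first stage* the tagged particles feel only $E$. It lasts until

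$$t_1=\min\{\tau,\ \Lambda^{-4}/(\Gamma L^2)\}.$$

By (7), its cost rate is $O(k(r)^2+X^2)$. By Cauchy-Schwarz and (17),

$$\langle X^2\rangle\lesssim\Lambda\langle N^2\rangle/L^2\lesssim\Lambda^3\Gamma L^2+\Lambda y,$$

so the $X^2$ term costs $O(1/\Lambda)$ on average.

The coordinates of $r$ are now independent walks, and $r_1$ has drift $2\beta E$. For a small constant $\theta$, the process $\exp[-\theta E(r_1-\beta Et)]$ is a supermartingale. Hence, with probability bounded below, the unwrapped $r_1$ stays above $\ell/2+\beta Et$ at all times.

Let $t_0=L/(8\beta E)$. The walk passes $L/2$ before $t_0$ only with probability $O(1/(EL))$. Otherwise, on the event just described, $\int_0^{t_0}k(r)^2dt\lesssim1$.

For $t_0\le t\le t_1$, each row is occupied with probability $O(t^{-1/2})$. Each column is occupied for a mean time $O(1/E)$ per interval of length $t_0$. Summing $k(r)^2$ over a column and then over the columns gives a mean cost

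$$\lesssim\sum_{1\le m\le t_1/t_0}(mt_0)^{-1/2}\,\Lambda/E\lesssim\Lambda t_1^{1/2}/L\le1/\Lambda.$$

If $t_1=\tau$, the trial is complete.

Otherwise put $w=t_1^{1/2}=\Lambda^{-2}/(\Gamma^{1/2}L)$, so that $Ew\ge\Lambda^5$. The separation now has a distribution bounded by $C/w^2$. Apart from an arbitrarily small constant probability, it lies in a fixed box of side $O(w)$.

In the *second stage* the particles are passive, and I restart the clock. Abandonment and the double sum in (13) contribute $O(n\Lambda\tau)=O(\Lambda^{-2})$ on average.

The unwrapped displacement $Y=r_1(t)-r_1(0)-2\beta Et$ has drift $O(X)$ and variance rate $O(1+X)$. The mean of $X$ is still $O(nL)$, by the density bound for passive particles. With $v=E$, the right side of (14) therefore has mean

$$\lesssim nL\Lambda/E+(Ew)^{-1/2}\lesssim\Lambda^{-5/2}.$$

So with probability close to 1 the path is *ballistic*, meaning that $|Y|\le w+Et$ throughout.

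To bound the mean of $\int_0^\tau k(r)^2dt$ on ballistic paths, use stationarity of the background to shift each time $t$ to 0. Because the column sums are at most 1, the two-particle paths that end at given positions form a subprobability law for a path run backward in time.

Along one such backward path, call a time admissible if $r$ is then in the box and the path from then until 0 is ballistic. Two admissible times in the same unwrapped copy of the box differ by $O(w/E)$. Only $O(1+E\tau/L)$ copies can occur. The mean cost is thus

$$\lesssim\frac1{w^2}\cdot\frac wE\Big(1+\frac{E\tau}L\Big)\sum_rk(r)^2\lesssim\frac\Lambda{Ew}+\frac{\Lambda\tau}{Lw}\lesssim\frac1\Lambda.$$

The trial therefore succeeds at bounded cost with probability bounded below, and so the true pair survives with probability bounded below. Summing over births,

$$n_{\rm f}\gtrsim yE^\beta\tau=\Lambda^{-4}\min\{\Gamma L^2,\Gamma^{1/2}\}.$$

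In the stated range of $L$, the error in (18) is now smaller than the main term by a factor $O(1/\Lambda)$. Together with (17), this proves (B). It also proves the drift relation $j=\beta En_{\rm f}[1+O(1/\Lambda)]$.

Equation (5) contains the competing laws as special cases. Up to powers of $\Lambda$,

$$j\approx\begin{cases}yE^{\beta-1},&L=\Lambda^7/E,\\ yE^{\beta+1}L^2,&L\le\Gamma^{-1/4},\\ y^{1/2}E^{\beta/2+1},&L\ge\Gamma^{-1/4}.\end{cases}$$

The last regime lies within the range of (B) when $y\le\Lambda^{-28}E^{3\beta}$. It includes systems whose number of free charges diverges as $y\to0$.

In summary, I have proved the square-root law for a driven CG with unscreened forces, without assuming a rate equation or the decay of correlations. The fugacity exponent $1/2$ holds in the infinite system. The AHNS field exponent and its finite-size crossover hold in the range of (B).

The results have two limits. First, I have not proved the field exponent for $L\to\infty$. There, rare regions of strong field could in principle raise the dissociation rate. Second, the gas is dilute, so $\beta$ is the bare inverse temperature, and in the AHNS regime of (B) free charges outnumber bound ones. Nothing here excludes partner transfer as a description of a dense gas.

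The results do sharpen the test proposed in Ref. [7]. A current $yE^{\beta-1}$, linear in $y$, occurs at $L\approx1/E$ in a gas far too dilute for partner transfer. Linearity in $y$ is therefore evidence for that mechanism only if the current is also shown to be independent of $L$.

---

[1] P. Minnhagen, Rev. Mod. Phys. **59**, 1001 (1987).

[2] P. Robin, N. Kavokine and L. Bocquet, Science **373**, 687 (2021).

[3] V. L. Berezinskii, Sov. Phys. JETP **32**, 493 (1971); J. M. Kosterlitz and D. J. Thouless, J. Phys. C **6**, 1181 (1973).

[4] V. Ambegaokar, B. I. Halperin, D. R. Nelson and E. D. Siggia, Phys. Rev. Lett. **40**, 783 (1978); Phys. Rev. B **21**, 1806 (1980). See also J. L. McCauley, J. Phys. C **10**, 689 (1977). In Refs. [4,6–9], $\beta$ includes the dielectric constant of the bound pairs.

[5] L. Onsager, J. Chem. Phys. **2**, 599 (1934).

[6] P. Minnhagen, O. Westman, A. Jonsson and P. Olsson, Phys. Rev. Lett. **74**, 3672 (1995).

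[7] D. Bormann, Phys. Rev. Lett. **78**, 4324 (1997); arXiv:cond-mat/9704196.

[8] Q.-H. Chen, L.-H. Tang and P. Tong, Phys. Rev. Lett. **87**, 067001 (2001); L.-H. Tang and Q.-H. Chen, Phys. Rev. B **67**, 024508 (2003).

[9] A. Andersson and J. Lidmar, Phys. Rev. B **87**, 224506 (2013); arXiv:1203.5317, Eqs. (16) and (17) with $z=2$.

[10] V. Kaiser, S. T. Bramwell, P. C. W. Holdsworth and R. Moessner, Nature Mater. **12**, 1033 (2013).

[11] D. L. Scharfetter and H. K. Gummel, IEEE Trans. Electron Devices **16**, 64 (1969).

[12] S. P. Meyn and R. L. Tweedie, Adv. Appl. Probab. **25**, 518 (1993).

[13] M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Commun. Math. Phys. **118**, 31 (1988); N. Fournier, M. Hauray and S. Mischler, J. Eur. Math. Soc. **16**, 1423 (2014).

[14] E. H. Lieb and J. Yngvason, J. Stat. Phys. **103**, 509 (2001).

[15] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions* (Princeton, 1970), Ch. II. The argument there needs only the $\ell^2$ bound and the decay of second and third differences of $V$. N. Dunford and J. T. Schwartz, *Linear Operators, Part I* (Interscience, 1958), Sec. VIII.7.

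[16] P. G. Doyle and J. L. Snell, *Random Walks and Electric Networks* (Mathematical Association of America, 1984).
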